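\documentclass{article}
\usepackage{amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bx}{\mathbf{x}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Chaos and exponential Fermi acceleration for the Lorentz force equation with periodically moving point charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lorentz force equation
$$
\frac{d}{dt}\left(\frac{\dot x}{\sqrt{1-|\dot x|^2}}\right)=E(t,x)+\dot x\times B(t,x),\qquad x\in\RR^3,
$$
in the Li\'enard-Wiechert field of $N\ge2$ point charges in smooth periodic motion. When the charges are attracting, we prove that the equation is chaotic whatever their motion: the Poincar\'e map has ergodic invariant measures of arbitrarily large entropy, carried by collision-free solutions. For charges of arbitrary signs in general position, we determine exactly when the energy of a solution can grow exponentially, and the optimal rate, in terms of the Doppler factors of periodic light signals exchanged by the charges. Such growth occurs for an open and dense set of motions. The proofs use Morse theory, a compactification of the phase space, Yomdin's theorem and topological degree.
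\end{abstract}

\section{Introduction}

In units where the speed of light and the charge-to-mass ratio equal one, a test particle in an electromagnetic field obeys
\begin{equation}\label{eq:lorentz}
\frac{d}{dt}\left(\frac{\dot x}{\sqrt{1-|\dot x|^2}}\right)=E(t,x)+\dot x\times B(t,x),\qquad x\in\RR^3,
\end{equation}
where $E=-\nabla_xV-\partial_tA$ and $B=\operatorname{curl}_xA$. A critical point theory for this equation was developed in \cite{ABT19,ABT20} for regular potentials. Singular potentials were treated by degree theory in \cite{GT}, and by variational methods in \cite{BDPplane,BDP,BFP}. In particular, Boscaggin, Dambrosio and Papini \cite{BDP} proved that \eqref{eq:lorentz} has infinitely many $T$-periodic solutions when the field is generated by $N$ attracting point charges in arbitrary $T$-periodic motion.

That conclusion also holds for one charge at rest, which is an integrable problem with a conserved energy. It therefore leaves open two basic questions about the dynamics. Is the motion chaotic? Can the particle extract an unbounded amount of energy from the moving charges?

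The answers to the first question that we know of concern fixed centres. For Newtonian mechanics in the plane we refer to Bolotin and Kozlov \cite{BK} and the references therein. In space, positive entropy was proved by Bolotin and Negrini \cite{BN} for $N\ge3$ Newtonian centres, and the dynamics at large energies was described by Knauf \cite{Kn}. In the relativistic setting, Baranzini and Canneori \cite{BC} have recently obtained symbolic dynamics for two fixed centres in the plane. These works are set on a fixed energy level, and the planar variational constructions use that the punctured plane is not simply connected. For charges moving in space there is no conserved energy, and the configuration space is simply connected.

The second question is the problem of Fermi acceleration. Unbounded energy growth is known for wide classes of smooth Hamiltonian systems, see for instance \cite{GeTu}, and exponential growth has been found in billiards with moving walls \cite{STR}. De la Llave and Petrov \cite{LP} related the exponential growth of the energy of a wave in a one-dimensional vibrating cavity to the Doppler factors along periodic orbits of a circle map. We know of no corresponding result for the field of point charges.

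In this paper we address both questions. First, we show that $N\ge2$ attracting charges \emph{always} produce chaos: the Poincar\'e map has ergodic invariant measures of arbitrarily large entropy (cf. Theorem \ref{teo:chaos}). No smallness, symmetry or genericity condition is imposed, and an external field of any size can be added. The result is specifically relativistic, since the Newtonian problem of two fixed centres is integrable.

Second, we consider charges of any sign. A light signal which is passed from one charge to another, and repeats itself periodically, has a Doppler factor. Let $\Lambda$ be the supremum of $0$ and of the logarithms of these factors divided by the corresponding periods. We prove that the energy of a solution never grows at an exponential rate larger than $\Lambda$. Conversely, every nondegenerate signal with Doppler factor larger than one is followed asymptotically by a solution whose energy grows at exactly the corresponding rate (cf. Theorem \ref{teo:fermi}). It follows that exponential acceleration occurs for an open and dense set of motions (cf. Theorem \ref{teo:generic}). For slowly moving charges with mutual distances $d_{ij}$, the number $\Lambda$ tends to
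$$
\frac1T\int_0^T\max_{i\ne j}\left(-\frac{\dot d_{ij}(t)}{d_{ij}(t)}\right)dt,
$$
which is positive unless the configuration keeps a constant shape (cf. Theorem \ref{teo:slow}).

For the proof of the first result we pass from loop space homology to volume growth, and from there to entropy. This scheme is due to Gromov, Yomdin and Paternain (see \cite{Pa}) and was used in \cite{BN} after regularizing the collisions. Here an open set of initial data leads to collision, and neither the position nor the energy is bounded a priori. We exploit instead the fact, already central in \cite{BDPplane,BDP}, that collisions have infinite action. It yields $M^n$ solutions with given endpoints, duration $O(n)$ and action $O(Mn)$. We then compactify the phase space in the spirit of McGehee \cite{McG}, adding boundaries at collisions, at spatial infinity and at infinite energy. The flow becomes smooth in a new time, which is controlled by the action, and none of the boundaries carries entropy.

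For the second result we introduce an energy which remains under control during arbitrarily close encounters, and we show that solutions of large energy follow broken light rays. The accelerating solutions are then found by degree theory. The construction is related to the shadowing of collision chains in celestial mechanics \cite{BM,Bo}.

The paper is organized as follows. Section \ref{sec2} contains an abstract criterion for positive entropy. The two main results are stated and proved in Section \ref{sec3}. In Section \ref{sec4} they are applied to generic motions, to slow motions and to the forced relativistic $N$-centre problem.

\section{An abstract result}\label{sec2}

Let $\varphi^s$ be a $C^\infty$ flow on a closed Riemannian manifold $\mathcal M$. We need a version of the classical relation between orbit counting and entropy which is localized to a compact set, not necessarily invariant. Put
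$$
B_j(z,\varepsilon)=\{z'\in\mathcal M:\operatorname{dist}(\varphi^lz,\varphi^lz')\le\varepsilon\text{ for }l=0,\dots,j\}.
$$
We use Yomdin's estimate of the local volume growth.

\begin{Theorem}[\cite{Yo}, see also \cite{Gr}]\label{teo:yomdin}
Let $\psi$ be a $C^\infty$ map from a compact $d$-dimensional manifold with boundary into $\mathcal M$. For every $\eta>0$ there are $\varepsilon,C>0$ such that, for all $z\in\mathcal M$ and all integers $j\ge0$, the $d$-volume of the restriction of $\varphi^j\circ\psi$ to $\psi^{-1}(B_j(z,\varepsilon))$, counted with multiplicity, is at most $Ce^{\eta j}$.
\end{Theorem}

Let $X\subset\mathcal M$ be compact, let $\Sigma\subset\mathcal M$ be a closed submanifold of dimension $d-1$ and let $g:\mathcal M\to\RR^d$ be smooth. For $s>0$ and $w\in\RR^d$, denote by $\mathcal N(s,w)$ the number of pairs $(z,s')\in\Sigma\times[0,s]$ such that
$$
\varphi^{[0,s']}(z)\subset X\qquad\text{and}\qquad g(\varphi^{s'}z)=w.
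$$

\begin{Theorem}\label{teo:abstract}
Assume that, for some $h>0$,
$$
\limsup_{s\to+\infty}\frac1s\log\int_{\RR^d}\mathcal N(s,w)\,dw>h.
$$
Then the flow has an ergodic invariant probability measure $\mu$, supported in $X$, with $h_\mu(\varphi^1)>h$.
\end{Theorem}

\begin{proof}
Let $X_j=\{z:\varphi^{[0,j]}(z)\subset X\}$ and define $\psi(z,s)=\varphi^sz$ on $\Sigma\times[0,1]$. Splitting $s'$ into its integer and fractional parts, we get from the area formula
$$
\int_{\RR^d}\mathcal N(s,w)\,dw\le C\sum_{0\le j\le s}\operatorname{vol}_d\left(\varphi^j\circ\psi|_{\psi^{-1}(X_j)}\right).
$$
Let $E_j$ be a maximal $(j+1,\varepsilon)$-separated subset of $X_j$ for $\varphi^1$. The sets $B_j(z,\varepsilon)$, $z\in E_j$, cover $X_j$. Hence Theorem \ref{teo:yomdin}, with $\eta$ small, gives $\limsup_jj^{-1}\log\#E_j>h$.

By Misiurewicz's construction \cite[proof of Theorem 8.6]{Wa}, some weak limit of the measures
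$$
\frac1{(j+1)\,\#E_j}\sum_{z\in E_j}\sum_{l=0}^{j}\delta_{\varphi^lz}
$$
is $\varphi^1$-invariant and has entropy larger than $h$. Its support is contained in $X_1$ and thus, being $\varphi^1$-invariant, in the compact invariant set $\bigcap_{s\in\RR}\varphi^s(X)$. The flow on this set has topological entropy larger than $h$, and the variational principle for flows provides $\mu$.
\end{proof}

\section{The main results}\label{sec3}

We fix $T>0$, we set $\TT=\RR/T\ZZ$, and we make the following assumption on the motion of the charges.
\begin{itemize}
\item[(R)] $N\ge2$, the functions $r_1,\dots,r_N:\TT\to\RR^3$ are of class $C^\infty$, $\kappa:=\max_i\|\dot r_i\|_\infty<1$, and $r_i(t)\ne r_j(t)$ for all $t$ and $i\ne j$.
\end{itemize}
The graph of $r_i$ in $\RR\times\RR^3$ is the $i$-th \emph{world line}, and $\Omega$ is the complement of the world lines. The retarded time $\hat t_i=\hat t_i(t,x)$ is the unique solution of $\hat t_i=t-|x-r_i(\hat t_i)|$. Given real numbers $\alpha_i\ne0$, the Li\'enard-Wiechert potentials are
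\begin{equation}\label{eq:LW}
V_i(t,x)=\frac{-\alpha_i}{|x-r_i(\hat t_i)|-(x-r_i(\hat t_i))\cdot\dot r_i(\hat t_i)},\qquad A_i(t,x)=\dot r_i(\hat t_i)V_i(t,x).
\end{equation}
The $i$-th charge is attracting if $\alpha_i>0$. We study \eqref{eq:lorentz} on $\Omega$ with $V=\sum_{i=0}^NV_i$ and $A=\sum_{i=0}^NA_i$, where the external potentials $V_0,A_0$ satisfy:
\begin{itemize}
\item[(E)] $V_0$ and $A_0$ are of class $C^\infty$ on $\TT\times\RR^3$ and, for $|x|$ large, they have the form $|x|^{-1}w(t,t-|x|,|x|^{-1},x/|x|)$, with $w$ of class $C^\infty$ on $\TT^2\times[0,1]\times\Sp^2$.
\end{itemize}
This allows $V_0=0$, $A_0=0$, as well as all smooth potentials with compact support and the retarded potentials of all smooth periodic sources with compact support.

Solutions are always understood to be collision-free, and we write $v=\dot x$ and $\gamma=(1-|v|^2)^{-1/2}$. The Poincar\'e map sends $(x(0),v(0))$ to $(x(T),v(T))$, whenever the solution exists on $[0,T]$.

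\begin{Theorem}\label{teo:chaos}
Assume (R), (E) and $\alpha_i>0$ for $i=1,\dots,N$. Then, for every $h>0$, the Poincar\'e map of \eqref{eq:lorentz} has an ergodic invariant Borel probability measure with entropy larger than $h$, carried by initial data of solutions defined on the whole real line.
\end{Theorem}

To state the second result, for $i\ne j$ let $t'=f_{ij}(t)$ be the unique solution of $t'-t=|r_j(t')-r_i(t)|$. This is the time at which a light signal, emitted by the $i$-th charge at time $t$, reaches the $j$-th one. If $v\in\Sp^2$ is the velocity of the signal, then
\begin{equation}\label{eq:doppler}
f_{ij}'(t)=\frac{1-v\cdot\dot r_i(t)}{1-v\cdot\dot r_j(t')}>0,
\end{equation}
so that $f_{ij}$ is the lift of a diffeomorphism of $\TT$.

\begin{Definition}
A \emph{light chain} is a sequence of vertices $(t_m,r_{i_m}(t_m))$ with $i_{m+1}\ne i_m$ and $t_{m+1}=f_m(t_m)$, where $f_m=f_{i_mi_{m+1}}$. Its \emph{sides} are the segments joining consecutive vertices, and $v_m$ is the velocity on the side starting at the $m$-th vertex. The \emph{Doppler factor} of a finite chain is the product of the numbers $1/f_m'(t_m)$ over its sides.

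A \emph{light polygon} $P$ is a chain indexed by $\ZZ$ such that $i_{m+l}=i_m$ and $t_{m+l}=t_m+kT$ for all $m$ and some positive integers $l,k$. We also regard it as a piecewise linear path $t\mapsto P(t)$, and we set
$$
\lambda(P)=-\frac1{kT}\sum_{m=0}^{l-1}\log f_m'(t_m),\qquad \Lambda=\max\Big\{0,\ \sup_P\lambda(P)\Big\}.
$$
The polygon is \emph{regular} if its sides meet the world lines only at their endpoints and, for every $m$,
\begin{equation}\label{eq:regular}
\big(v_{m-1}-\dot r_{i_m}(t_m)\big)\times\big(v_m-\dot r_{i_m}(t_m)\big)\ne0.
\end{equation}
The charges are \emph{in general position} if \eqref{eq:regular} holds at the middle vertex of every chain with two sides.
\end{Definition}

In general position every polygon is regular, since a side crossing a third world line would give a chain with $v_{m-1}=v_m$. We shall see in Section \ref{sec4} that general position is an open and dense condition.

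We fix a smooth function $\rho>0$ on $\Omega$, $T$-periodic in $t$, which equals $|x-r_i(t)|$ near the $i$-th world line and $1$ for $|x|$ large. The growth rate of the energy of a solution defined on a half-line $[t_0,+\infty)$ is
$$
\chi(x)=\limsup_{t\to+\infty}\frac1t\log\big(1+\rho(t,x(t))\gamma(t)\big).
$$
The factor $\rho$ discounts the temporary gain of kinetic energy at the bottom of a Coulomb well.

\begin{Theorem}\label{teo:fermi}
Assume (R) and (E), the signs of the $\alpha_i$ being arbitrary. Then:
\begin{itemize}
\item[(i)] every solution defined on a half-line $[t_0,+\infty)$ satisfies $\chi(x)\le\Lambda$;
\item[(ii)] for every regular light polygon $P$ with $\lambda(P)>0$ there is such a solution with
$$
\lim_{t\to+\infty}|x(t)-P(t)|=0,\qquad\lim_{t\to+\infty}\frac{\log\gamma(t)}t=\chi(x)=\lambda(P).
$$
\end{itemize}
In particular, for charges in general position, a solution with $\chi(x)>0$ exists if and only if $\Lambda>0$, and in this case $\sup_x\chi(x)=\Lambda$.
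\end{Theorem}

\begin{Remark}
Theorem \ref{teo:chaos} fails for $N=1$, as the case of a charge at rest shows. We do not prove that its measures have compact support. Smoothness of class $C^\infty$, which is more than is required in \cite{BDP}, is needed in order to apply Theorem \ref{teo:yomdin}.
\end{Remark}

The proofs occupy the remainder of this section. Unless otherwise stated, the constants $C$ and those implied by $O(\cdot)$ depend only on the data of the problem.

\subsection{The field and the motion near a charge}

We first describe the field at the two kinds of ends of $\Omega$.

\begin{Lemma}\label{lem:field}
In the polar coordinates $x=r_i(t)+\rho\theta$, $\theta\in\Sp^2$, the functions $(t-\hat t_i)/\rho$, $\rho^2E$ and $\rho^2B$ are smooth up to $\rho=0$, and the first one is positive. For $|x|$ large, $E$ and $B$ have the form described in (E). In particular, they are bounded away from the world lines.
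\end{Lemma}

\begin{proof}
The function $a=(t-\hat t_i)/\rho$ solves
$$
a=\Big|\theta+a\int_0^1\dot r_i(t-s\rho a)\,ds\Big|.
$$
For every $\rho\ge0$ the right-hand side is a $\kappa$-Lipschitz function of $a$ which equals $1$ at $a=0$. So there is a unique solution, which is positive and, by the implicit function theorem, smooth. Hence $\rho V_i$ and $\rho A_i$ are smooth. Since $\rho\partial_t$ and $\rho\nabla_x$ are smooth vector fields in polar coordinates, tangent to $\{\rho=0\}$, the first assertion follows.

For $|x|$ large, put $u=t-|x|$, $z=1/|x|$ and $\hat x=x/|x|$. Then
$$
\hat t_i=u+\frac{2\hat x\cdot r_i(\hat t_i)-z|r_i(\hat t_i)|^2}{1+|\hat x-zr_i(\hat t_i)|},
$$
so that $\hat t_i-u$ is a smooth function of $(u,z,\hat x)$ up to $z=0$, $T$-periodic in $u$. Thus $V_i$ and $A_i$ have the form in (E), and this form is preserved by $\partial_t$ and $\nabla_x$.
\end{proof}

We now fix one charge, drop its index, and use retarded coordinates (see \cite{PPV}). Let $\langle\cdot,\cdot\rangle$ be the Minkowski product of signature $(-,+,+,+)$ and let $Z(\tau)$ be the world line, parametrized by proper time. Let $G(\tau)$ be the Lorentz boost sending $e_0=(1,0)$ to $Z'(\tau)$. Every event $\bx=(t,x)$ off the world line can be written uniquely as
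$$
\bx=Z(\tau)+G(\tau)Y,\qquad Y=(|y|,y),\quad y\in\RR^3\setminus\{0\}.
$$
Let $J(t)w$ be the spatial part of $G^{-1}(0,w)$, with $G$ evaluated at the event $(t,r(t))$. Then $J(t)$ is an automorphism of $\RR^3$ and
\begin{equation}\label{eq:J}
y=J(t)(x-r(t))+O(|x-r(t)|^2).
\end{equation}
For a particle at $\bx$ with velocity $v$, we set
\begin{gather*}
(\Gamma,\xi)=G(\tau)^{-1}(\gamma,\gamma v),\qquad\nu=\frac y{|y|},\qquad\omega=\frac\xi{|\xi|},\\
D=y\cdot\xi,\qquad L=y\times\xi,\qquad S=|y|\Gamma=\sqrt{D^2+|L|^2+|y|^2}.
\end{gather*}
Along a solution we use the time $\sigma$ given by $d\sigma=(\Gamma/\gamma)\,dt$. Near the world line, the ratios $|y|/\rho$ and $\Gamma/\gamma$ lie between two positive constants. Finally, with $W=G^{-1}G'$ and $b(\tau,\nu)=-\langle e_0,W(1,\nu)\rangle$, we define the local energy
\begin{equation}\label{eq:H}
H=\Gamma-\langle(\Gamma,\xi),WY\rangle-\frac\alpha{|y|}-\alpha b=\Gamma-\frac\alpha{|y|}+O(1+S).
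\end{equation}

\begin{Lemma}\label{lem:local}
Near the world line, every solution satisfies
\begin{gather}
\frac{dy}{d\sigma}=\frac\xi\Gamma+O(|y|),\qquad\frac{d\xi}{d\sigma}=-\alpha\frac y{|y|^3}+O\Big(\frac1{|y|}+\Gamma\Big),\label{eq:local}\\
\frac{dD}{d\sigma}=H+O(1+S),\qquad\frac{dL}{d\sigma}=O(1+S),\qquad\frac{dH}{d\sigma}=O(1+S).\label{eq:DLH}
\end{gather}
\end{Lemma}

\begin{proof}
Solutions are the extremals of $\int\big(-\sqrt{-\langle d\bx,d\bx\rangle}-V\,dt+A\cdot dx\big)$. We have
\begin{equation}\label{eq:coframe}
(\vartheta^0,\vartheta):=G^{-1}d\bx=(e_0+WY)\,d\tau+(d|y|,dy).
\end{equation}
Since $|y|=-\langle\bx-Z,Z'\rangle$, the contribution of the charge to the form $-V\,dt+A\cdot dx$ is
\begin{equation}\label{eq:form}
-\frac{\alpha\langle Z',d\bx\rangle}{|y|}=\alpha\Big(\frac1{|y|}+b\Big)d\tau+\alpha\,d\log|y|.
\end{equation}
Along a solution, $(\vartheta^0,\vartheta)=(1,\xi/\Gamma)\,d\sigma$ and $d\tau/d\sigma$ is bounded. This gives the first equation in \eqref{eq:local}. The differential of \eqref{eq:form} is $-\alpha|y|^{-2}(\nu\cdot\vartheta)\wedge\vartheta^0+O(|y|^{-1})$, that is, the Coulomb field in the frame $G$ up to $O(|y|^{-1})$. The other fields are bounded and the variation of $G$ contributes $O(\Gamma)$, so the second equation holds too. The first two relations in \eqref{eq:DLH} follow by differentiation.

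For the last one, discard the exact term in \eqref{eq:form} and treat the other fields as a bounded force. By \eqref{eq:coframe} and \eqref{eq:form}, the momentum conjugate to $\tau$ is $-H$. The Euler-Lagrange equation for $\tau$ therefore reads
$$
-\frac{dH}{d\sigma}=\big(\langle(\Gamma,\xi),W'Y\rangle+\alpha\,\partial_\tau b\big)\frac{d\tau}{d\sigma}+O(1)=O(1+S).\qedhere
$$
\end{proof}

A first consequence is that a particle which is too slow for its distance from an attracting charge falls into it.

\begin{Lemma}\label{lem:collision}
Let $\alpha>0$ and let $\eta>0$ be small enough. If $S\le\eta$ at some time, then the solution reaches the world line in finite time, and $|y|\le e^3\eta$ until then.
\end{Lemma}

\begin{proof}
We use the time $s$ given by $ds=d\sigma/|y|$, with $s=0$ at the given instant, when $|y|,|D|,|L|\le\eta$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:slowtime}
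\begin{gathered}
D'=S-\alpha+O(|y|(1+S)),\qquad L'=O(|y|(1+S)),\\
(\log|y|)'=\frac DS+O(|y|),\qquad\nu'=\frac{L\times\nu}S+O(|y|).
\end{gathered}
\end{equation}
Consider the maximal interval starting at $0$ on which $S\le2\alpha$ and $|y|\le\eta e^{3-s/2}$. There $L=O(\eta)$, so that $S=|D|+O(\eta)$ and $D'=|D|-\alpha+O(\eta)$. In particular $D$ cannot exceed $\eta$, whence $D'=-D-\alpha+O(\eta)$ and
$$
D=-\alpha(1-e^{-s})+O(\eta).
$$
It follows that $S\le\alpha+O(\eta)$, that $(\log|y|)'\le2$ for $s\le1$, and that $(\log|y|)'\le-3/4$ for $s\ge1$. Both inequalities defining the interval are thus strict, so the interval is $[0,+\infty)$. Hence $y\to0$, while the elapsed time is at most $C\int_0^\infty|y|\,ds<+\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:chaos}}

Here all the $\alpha_i$ are positive. We fix a point $x_0$ with $|x_0|$ large, so that $\rho=1$ for $|x-x_0|\le2$. The first step is to count solutions with given endpoints.

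\begin{Lemma}\label{lem:count}
There exist a positive multiple $T_1$ of $T$ and $C_*>0$ with the following property. For all integers $M,n\ge1$, all $t^*\in(n+1)T_1+[0,T/2]$ and almost all $x^*$ with $|x^*-x_0|<1$, equation \eqref{eq:lorentz} has at least $M^n$ solutions on $[0,t^*]$ such that
$$
x(0)=x_0,\qquad x(t^*)=x^*,\qquad\int_0^{t^*}\frac{dt}{\rho(t,x(t))}\le C_*Mn.
$$
\end{Lemma}

\begin{proof}
Let $\mathcal C$ be the space of continuous collision-free paths with these endpoints, and let
$$
I(x)=\int_0^{t^*}\left(1-\sqrt{1-|\dot x|^2}-V+A\cdot\dot x\right)dt.
$$
In this proof, $C$ does not depend on $M$, $n$, $t^*$, $x^*$, nor on the parameters $\delta$, $p_*$ introduced below.

\emph{Step 1: cycles with small action.} Fix $\delta_1>0$ small. There is an isotopy $\Phi_t$ of $\RR^3$, with $\Phi_0=\mathrm{id}$, which is the identity for $|x-x_0|\le1$ and translates the ball of radius $\delta_1$ about $r_i(0)$ to the one about $r_i(t)$. The map $x(t)\mapsto\Phi_t^{-1}(x(t))$ identifies $\mathcal C$ with a space of paths with fixed ends in $\RR^3\setminus\{r_1(0),\dots,r_N(0)\}$, which is homotopy equivalent to a wedge of $N$ two-spheres. By the Bott-Samelson theorem \cite{BS}, the $\ZZ_2$-homology of the loop space of this wedge, with the product induced by concatenation, is the free associative algebra on classes $u_1,\dots,u_N$ of degree one.

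The class $u_i$ is represented by a circle of loops sweeping once a small sphere centred at $r_i(0)$. Fix a unit vector $\theta_0$. We use the loops cut on the sphere by the planes containing a given tangent line at the point in the direction $\theta_0$, traversed with constant speed.

Let $T_0\ge2$ be a large multiple of $T$ and let $T_1=7T_0$. For $1\le m\le M$ we define a family of paths on $[0,T_1]$, parametrized by a torus of dimension $m+1$, in seven stages of duration $T_0$:
\begin{enumerate}
\item go from $x_0$ to $r_1+\delta_1\theta_0$;
\item following $r_1$, move radially to $r_1+(\delta_1/M)\theta_0$;
\item following $r_1$, make $m$ loops of the above kind on the sphere of radius $\delta_1/M$, each in time $T_0/M$, and then stay at $r_1+(\delta_1/M)\theta_0$;
\item move radially back to $r_1+\delta_1\theta_0$;
\item go to $r_2+\delta_1\theta_0$;
\item following $r_2$, make one loop on the sphere of radius $\delta_1$;
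\item return to $x_0$.
\end{enumerate}
In stages 1, 5 and 7 we use fixed paths: straight segments, slightly perturbed if necessary so as to miss the world lines. In the other stages the speed relative to the charge is at most $2\pi\delta_1/T_0$. So we can choose $T_0$, independently of $M$, such that all speeds are at most $(1+\kappa)/2$. Moreover $\rho\ge1/(CM)$ along these paths.

We concatenate $n$ such families, with $m=m_1,\dots,m_n$, and end with the segment from $x_0$ to $x^*$. Since the wedge is simply connected, the connecting paths do not affect the homology class, which is
$$
u_1^{m_1}u_2\,u_1^{m_2}u_2\cdots u_1^{m_n}u_2.
$$
We have obtained $M^n$ cycles, linearly independent in $H_*(\mathcal C;\ZZ_2)$, on which $I<a:=CMn$.

\emph{Step 2: truncation.} Let $\delta>0$ be small, and let $\zeta_i$ be a cut-off function equal to $0$ for $|x-r_i(t)|\le\delta/2$ and to $1$ for $|x-r_i(t)|\ge\delta$. For $i\ge1$ replace $V_i$ and $A_i$ by the smooth potentials
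$$
\tilde V_i=\zeta_iV_i-(1-\zeta_i)/\delta,\qquad\tilde A_i=\zeta_iA_i.
$$
By \eqref{eq:LW}, $|\tilde A_i|\le-\kappa\tilde V_i$ and $-\tilde V_i\ge C^{-1}/\max\{|x-r_i(t)|,\delta\}$.

Next, let $p_*>0$ be large. Take a smooth function $K$ on $[0,+\infty)$ which equals $1-\sqrt{1-s^2}$ up to the point where its derivative is $p_*$, satisfies $K''\ge p_*$ beyond that point, and has $K''$ constant for $s$ large. Then $K'(s)\ge p_*s$ and $K(s)\ge p_*(s-1)$ for $s\ge1$. If $p_*$ is large enough with respect to $\delta$, the truncated Lagrangian satisfies
\begin{equation}\label{eq:coercive}
K(|v|)-\tilde V+\tilde A\cdot v\ge\frac{1+|v|}{C\max\{\rho,\delta\}}-C.
\end{equation}
Indeed, for $|v|\le2/(1+\kappa)$ this follows from the bounds on $\tilde V_i$ and $\tilde A_i$, because $2\kappa/(1+\kappa)<1$. For larger $|v|$ the term $K(|v|)\ge p_*(1-\kappa)|v|/2$ dominates all the others.

Let $\tilde I$ be the truncated action on the $H^1$ paths with the given endpoints. By \eqref{eq:coercive}, $\tilde I(x)\le a$ implies
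\begin{equation}\label{eq:sublevel}
\int_0^{t^*}\frac{1+|\dot x|}{\max\{\rho,\delta\}}\,dt\le CMn.
\end{equation}
Since $|d\rho/dt|\le C(1+|\dot x|)$, the integral is at least $C^{-1}\log(1/\delta)$ for a path which reaches $\{\rho=\delta\}$. We choose $\delta$, depending on $M$ and $n$, so small that this is impossible and that $\rho>\delta$ on the cycles of Step 1. For $p_*$ large, the sublevel $\{\tilde I<a\}$ then contains these cycles and is contained in $\mathcal C$. Hence its total $\ZZ_2$-Betti number is at least $M^n$.

\emph{Step 3: critical points.} A critical point of $\tilde I$ solves $\dot p=\tilde E+v\times\tilde B$, where $p=K'(|v|)v/|v|$ and the fields are bounded by some $C_\delta$. Suppose that $|p|\ge p_*$ at some time. If $p_*$ is large with respect to $C_\delta t^*$, then $|p|\ge p_*/2$ and $1/2\le|v|\le2|p|/p_*$ on $[0,t^*]$. The direction of $v$ then varies by at most $4C_\delta t^*/p_*<1$, so that $|x^*-x_0|\ge t^*/4>1$, a contradiction.

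Thus $|p|<p_*$, and the critical points with $\tilde I\le a$ solve \eqref{eq:lorentz}. They are nondegenerate if $x^*$ is a regular value of the map $v(0)\mapsto x(t^*)$ for \eqref{eq:lorentz}, which is true for almost all $x^*$ by Sard's theorem.

The truncated Lagrangian is smooth, uniformly convex and of quadratic growth in $v$, and the paths in a sublevel stay in a bounded set. For such a Lagrangian the action satisfies the Palais-Smale condition and the Morse inequalities hold \cite{Be,AS}: if the critical points in a sublevel are nondegenerate, their number is at least its total Betti number. This gives $M^n$ solutions, and \eqref{eq:sublevel} gives the required bound.
\end{proof}

We now compactify the phase space. Let $Q$ be the compact manifold with boundary obtained from $\TT\times\RR^3$ by replacing each world line with the boundary $\{\rho=0\}$ of the polar coordinates, and by adding the boundary $\{z=0\}$ at infinity, where $z=1/|x|$. Let $\beta(x)$ be a smooth function which equals $|x|$ for $|x|$ large. To a state $(t,x,v)$ we associate the point
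$$
\big((t,x),u,v,k\big)\in Q\times\TT\times\RR^3\times\RR,\qquad u=t-\beta(x),\quad k=\frac1{\rho\gamma},
$$
and we call such points \emph{physical}. With $F=\rho^2(E+v\times B)$, the vector field of \eqref{eq:lorentz}, multiplied by $\rho$, is
\begin{equation}\label{eq:blowup}
\begin{gathered}
t'=\rho,\qquad x'=\rho v,\qquad u'=\rho(1-v\cdot\nabla\beta),\\
v'=k\big(F-(v\cdot F)v\big),\qquad k'=-k^2\,v\cdot F-k(\partial_t\rho+v\cdot\nabla_x\rho).
\end{gathered}
\end{equation}
Near the $i$-th world line the equation for $x$ becomes
\begin{equation}\label{eq:polar}
\rho'=\rho\,\theta\cdot(v-\dot r_i),\qquad\theta'=v-\dot r_i-\big(\theta\cdot(v-\dot r_i)\big)\theta.
\end{equation}
By Lemma \ref{lem:field}, \eqref{eq:blowup} extends to a smooth vector field $\mathcal Y$ on $Q\times\TT\times\RR^4$, provided that near infinity we express $F$ through $(t,u,z,\hat x,v)$. It is tangent to $\{\rho=0\}$, $\{z=0\}$ and $\{k=0\}$.

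If $k$ is large, then both $\rho$ and $S$ are small. So, by Lemma \ref{lem:collision}, there is $k_0\ge1$ such that $k\le k_0$ along all the solutions of Lemma \ref{lem:count}. Let $X$ be the closure of the set of physical points with $k\le k_0$. It is compact, and $|v|^2+k^2\rho^2=1$ on it. Each of its points is either physical or lies in one of the three sets $\{\rho=0\}$, $\{z=0\}$, $\{k=0\}$.

\begin{Lemma}\label{lem:boundary}
Let $\mu$ be an ergodic invariant probability measure, supported in $X$, for a smooth positive multiple of $\mathcal Y$ whose factor is constant near $\{z=0\}$. If $\mu$ has positive entropy, then $\mu$-almost every point is physical.
\end{Lemma}

\begin{proof}
Otherwise, by ergodicity, $\mu$ is carried by one of the following invariant sets. Recall that $\mu$-almost every point is recurrent.

On $\{z=0\}$ we have $F=0$ and $\rho=1$. So $\hat x$, $v$ and $k$ are constant and $(t,u)$ moves linearly on $\TT^2$. The entropy is zero.

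On the part of $\{k=0\}$ lying over the interior of $Q$, the unit vector $v$ is constant and $v\cdot x$ is strictly increasing. There are no recurrent points.

On $\{k=0,\ \rho=0\}$, $t$, $u$ and $v$ are constant. By \eqref{eq:polar}, $\theta\cdot(v-\dot r_i)$ is strictly increasing except at rest points, so all recurrent points are rest points.

On $\{k>0,\ \rho=0\}$, $t$ and $u$ are constant. By Lemma \ref{lem:field}, $y/\rho$ is smooth and nonzero up to $\rho=0$. Since $(\Gamma,\xi)/\gamma=G^{-1}(1,v)$, the functions $\nu$, $D$, $L$ and $S$ extend smoothly to this set. There, $t$ and $\nu$ determine $\theta$ by \eqref{eq:J}, and $\nu$, $D$, $L$ determine the extension of $|y|\xi$, hence $v$ and $k$. So $(t,u,\nu,D,L)$ determines the point. Passing to the limit in \eqref{eq:slowtime} we find, up to a change of time,
$$
L'=0,\qquad D'=S-\alpha_i,\qquad\nu'=\frac{L\times\nu}S,\qquad S=\sqrt{D^2+|L|^2}.
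$$
As $D$ solves a scalar autonomous equation, it is constant on recurrent orbits. These are therefore rest points or periodic orbits, and the entropy is again zero.
\end{proof}

We can now conclude. Fix $M$ and consider the vector field $(\rho+1/M)^{-1}\mathcal Y$, whose time $s$ is given along solutions by
$$
ds=\Big(1+\frac1{M\rho}\Big)dt.
$$
We extend it smoothly from a compact neighbourhood of $X$ in $Q\times\TT\times\RR^4$ to the closed manifold $\mathcal M=(\text{double of }Q)\times\TT\times\Sp^4$, and we call $\varphi^s$ the resulting flow. Let
$$
\Sigma=\{t=0,\ x=x_0,\ u=-\beta(x_0),\ |v|^2+k^2=1\}.
$$
Let $g:\mathcal M\to\RR^4$ be a smooth map which equals $(t,x)$ where $t\in[0,T/2]$ and $|x-x_0|\le1$.

The solutions of Lemma \ref{lem:count} give orbits which start on $\Sigma$ and stay in $X$. Their duration in the time $s$ is at most $t^*+C_*n\le C_2n$, where $C_2=3T_1+C_*$ \emph{does not depend on $M$}. Hence
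$$
\int_{\RR^4}\mathcal N(C_2n,w)\,dw\ge C^{-1}M^n\qquad\text{for every }n\ge1.
$$
Choose $M$ with $\log M>C_2h/T$. Theorem \ref{teo:abstract} gives an ergodic measure $\mu$, supported in $X$, with $h_\mu(\varphi^1)>h/T$. By Lemma \ref{lem:boundary} it is carried by physical points.

Since $dt/ds>0$ at these points, the ergodic theorem shows that $t\to\pm\infty$ as $s\to\pm\infty$ along almost every orbit. So almost every orbit is a solution defined on $\RR$, and $(\varphi^s,\mu)$ is a special flow over the Poincar\'e map, with roof function at least $T$. The induced probability measure on the base is invariant and ergodic. By Abramov's formula \cite{Ab}, its entropy is $h_\mu(\varphi^1)$ times the mean of the roof function, and this is larger than $h$. \qed

\subsection{Proof of Theorem \ref{teo:fermi}(i)}

From now on the $\alpha_i$ have arbitrary signs. We call \emph{tube} of a charge the set $\{0<|y|\le\delta_0\}$, with $\delta_0$ small and fixed. By \eqref{eq:H}, $S\le C(1+|y|H^+)$ in the tubes. Thus \eqref{eq:DLH} gives, if $\delta_0$ is small and $H$ is large,
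\begin{equation}\label{eq:virial}
\frac H2\le\frac{dD}{d\sigma}\le2H.
\end{equation}
Let $\zeta_i$ now be periodic cut-off functions, equal to $1$ on the $i$-th tube and to $0$ where $|y|\ge2\delta_0$, and put
$$
\mathcal E=\sum_i\zeta_iH_i+\Big(1-\sum_i\zeta_i\Big)\gamma.
$$
By \eqref{eq:H}, we can write
\begin{equation}\label{eq:gauge}
\mathcal E=\gamma\,w(t,x,v)+O(1/\rho),\qquad w(t,r_i(t),v)=\frac{1-v\cdot\dot r_i(t)}{\sqrt{1-|\dot r_i(t)|^2}},
\end{equation}
where $w$ is continuous on $\TT\times\RR^3\times\{|v|\le1\}$ and $C^{-1}\le w\le C$. Using \eqref{eq:DLH} inside the tubes and the boundedness of the fields outside them, we obtain
\begin{equation}\label{eq:gronwall}
|\dot{\mathcal E}|\le C(1+\mathcal E^+),\qquad\rho\gamma\le C(1+\mathcal E^+).
\end{equation}
The next lemma describes all the solutions of large energy.

\begin{Lemma}\label{lem:limit}
Let $x_n$ be solutions on intervals $[a_n,b_n]$ converging to $[a,b]$, with $a<b$, and let $E_n=\mathcal E_n(a_n)\to+\infty$. Along a subsequence, $x_n\to\bar x$ and $\mathcal E_n/E_n\to\bar{\mathcal E}>0$ uniformly.

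The path $\bar x$ meets the world lines at finitely many events, which form a light chain. On each complementary interval $\bar x$ has a constant unit velocity, the convergence is locally $C^1$, and $\bar{\mathcal E}$ varies at most by a factor $C$. From one vertex $(t,r_i(t))$ to the next one, on the $j$-th world line, the quantity $\sqrt{1-|\dot r|^2}\,\bar{\mathcal E}$ is multiplied by $1/f_{ij}'(t)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:gronwall}, the functions $\mathcal E_n/E_n$ are equi-Lipschitz and bounded away from zero. Since $|\dot x_n|<1$, the uniform limits exist along a subsequence.

Consider a maximal interval on which $\bar x$ is off the world lines. The force is locally bounded there, and $\gamma_n$ is of order $E_n$ by \eqref{eq:gauge}. So $\gamma_n\dot x_n/E_n$ converges locally uniformly to a constant $\bar\gamma\bar v$, with $\bar\gamma>0$ and $|\bar v|=1$, and
\begin{equation}\label{eq:Ebar}
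\bar{\mathcal E}(t)=\bar\gamma\,w(t,\bar x(t),\bar v).
\end{equation}
A light ray meets a given world line at most once. Hence, if both ends of the interval lie on world lines, these are distinct and the length of the interval is bounded from below. So there are finitely many such intervals.

The path $\bar x$ cannot stay on a world line during an interval. Indeed, by \eqref{eq:virial} $D_n$ would increase there by an amount of order $E_n$, while $|D_n|\le S_n\le C(1+|y_n|H_n)=o(E_n)$. The remaining assertions follow from \eqref{eq:Ebar}, \eqref{eq:gauge} and \eqref{eq:doppler}.
\end{proof}

Let $\mathcal D(\ell)\ge1$ be the supremum of the Doppler factors of the chains of duration at most $\ell$, including those with no sides. The following closing lemma uses the classical arguments of Pliss and Sacksteder.

\begin{Lemma}\label{lem:closing}
It holds that $\limsup_{\ell\to+\infty}\ell^{-1}\log\mathcal D(\ell)\le\Lambda$.
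\end{Lemma}

\begin{proof}
Let $0<\lambda<\lambda'$ be smaller than the upper limit. For arbitrarily large $\ell$ there is a chain with times $t_0<\dots<t_n\le t_0+\ell$ and Doppler factor at least $e^{\lambda'\ell}$. Write $F_{m,m'}=f_{m'-1}\circ\dots\circ f_m$ and
$$
a_m=-\log F_{0,m}'(t_0)-\lambda(t_m-t_0).
$$
Then $a_0=0$, $a_n\ge(\lambda'-\lambda)\ell$, and the increments of $a_m$ are bounded. Call $m$ \emph{good} if $a_{m'}\ge a_m$ for all $m'\ge m$. For each $a\in[0,a_n)$ the last index with $a_m\le a$ is good, so the number of good indices tends to infinity with $\ell$.

If $m$ is good, then $F_{m,m'}'(t_m)\le e^{-\lambda(t_{m'}-t_m)}$ for all $m'\ge m$. The functions $\log f_{ij}'$ are Lipschitz and the durations of the sides are bounded from below. Summing a geometric series, we find by induction on $m'$ that
$$
F_{m,m'}'(t)\le2e^{-\lambda(t_{m'}-t_m)}\qquad\text{for }|t-t_m|\le\varepsilon,
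$$
where $\varepsilon>0$ does not depend on the chain.

By the pigeonhole principle, for $\ell$ large there are good indices $m<m'$ with $i_m=i_{m'}$ and $|t_{m'}-t_m-kT|\le\varepsilon/2$, where the integer $k$ is as large as we wish. Then $F_{m,m'}-kT$ maps $[t_m-\varepsilon,t_m+\varepsilon]$ into itself. Its fixed point gives a light polygon $P$ with $kT\lambda(P)\ge\lambda(kT-\varepsilon)-\log2$. Hence $\Lambda\ge\lambda$.
\end{proof}

Fix $\ell>0$. By Lemma \ref{lem:limit} and periodicity, there is $E_\ell$ such that every solution defined on $[t,t+\ell]$ satisfies
$$
\mathcal E(t)\ge E_\ell\quad\Longrightarrow\quad\mathcal E(t+\ell)\le C\,\mathcal D(\ell)\,\mathcal E(t),
$$
with $C$ independent of $\ell$. Together with \eqref{eq:gronwall}, this gives $\chi(x)\le\ell^{-1}\log(C\mathcal D(\ell))$. We let $\ell\to+\infty$ and apply Lemma \ref{lem:closing}. \qed

\subsection{Proof of Theorem \ref{teo:fermi}(ii)}

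We begin with two facts about a single encounter. The first one concerns its tails. If $H$ and $|D|$ are large in a tube, then \eqref{eq:H} and $1/|y|\le\Gamma/|D|$ give
\begin{equation}\label{eq:comparable}
\frac H2\le\Gamma\le2H,\qquad|y|\ge\frac{|D|}{2H}.
\end{equation}
By \eqref{eq:local} and \eqref{eq:virial}, $|d\omega/d\sigma|\le C+CD^{-2}\,dD/d\sigma$. So, on a time interval of length $\Delta$ on which $H$ is large and $|D|\ge R$, with $R$ large, the solution does not approach a collision and
\begin{equation}\label{eq:tail}
\omega\text{ varies by at most }C(\Delta+1/R).
\end{equation}

The second fact is the description of the massless Coulomb problem (cf. \cite{Boy} for the massive one)
\begin{equation}\label{eq:coulomb}
\dot y=\frac\xi{|\xi|},\qquad\dot\xi=-\alpha\frac y{|y|^3},\qquad|\xi|-\frac\alpha{|y|}=1.
\end{equation}
Here $L$ is constant, $\dot D=1$ and $|y|=\sqrt{D^2+|L|^2}-\alpha$. If $|L|>\max\{\alpha,0\}$, the solution is global, and $\omega$ has limits $\omega^\pm$ as $D\to\pm\infty$, approached with an error $O(1/|D|)$. The angular speed of $y$ is $|L|/(|y|^2|\xi|)$. Putting $D=|L|\sinh s$, we see that $\omega^+=:\mathcal S(\omega^-,L)$ is obtained by rotating $-\omega^-$ about $L$ through the angle
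$$
\Theta=\int_{-\infty}^{+\infty}\frac{ds}{\cosh s-\alpha/|L|}.
$$
This is a strictly monotone function of $|L|$, with range $(\pi,+\infty)$ if $\alpha>0$ and $(0,\pi)$ if $\alpha<0$. In both cases, every unit vector which is not parallel to $\omega^-$ is the value of $\mathcal S(\omega^-,\cdot)$ at some $L\perp\omega^-$, near which this map is a homeomorphism onto an open subset of $\Sp^2$.

Now let $P$ be a regular polygon with $\lambda(P)>0$. Constants may depend on $P$, and all the choices below are made periodically in $m$. With $J$ and $\dot r$ evaluated at the $m$-th vertex, let $\omega_m^-$ and $\omega_m^+$ be the directions of $J(v_{m-1}-\dot r)$ and $J(v_m-\dot r)$. They are the directions of the two sides in the rest frame of the charge, and they are not parallel by \eqref{eq:regular}.

Choose $L_m\perp\omega_m^-$ and $\delta_2>0$ such that
$$
\mathcal S_m(q):=\mathcal S(\omega_m^-,L_m+q),\qquad q\perp\omega_m^-,\quad|q|\le\delta_2,
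$$
is a homeomorphism onto a small neighbourhood of $\omega_m^+=\mathcal S_m(0)$. Put $C_1=2(\max_m|L_m|+\delta_2)$.

For $\bar\omega\in\Sp^2$, let $\mathcal R_m(\bar\omega)$ be the light ray leaving the $m$-th vertex with rest frame direction $\bar\omega$, and let $v(\bar\omega)$ be its velocity. With $J$ evaluated at the next vertex, define
$$
\Psi_m(\bar\omega)=J(v(\bar\omega)-v_m)\times\omega_{m+1}^-\in(\omega_{m+1}^-)^\perp.
$$
This map vanishes at $\omega_m^+$, and its differential there is invertible. Indeed, $Jw$ is parallel to $\omega_{m+1}^-$ only if $w$ is parallel to $v_m-\dot r_{i_{m+1}}(t_{m+1})$, and this vector is not orthogonal to $v_m$.

Since $\lambda(P)>0$, there are $\varsigma\in(0,1)$ and periodic weights $c_m>0$ with $f_m'(t_m)<\varsigma c_{m+1}/c_m$. For $\varepsilon$ small we then have
\begin{equation}\label{eq:contract}
f_m'\le\varsigma\,\frac{c_{m+1}}{c_m}\qquad\text{on }I_m:=[t_m-\varepsilon c_m,t_m+\varepsilon c_m].
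\end{equation}
Write $\tilde H=\sqrt{1-|\dot r(t)|^2}\,H$. Given $\eta,\varepsilon,R,E_*>0$, an \emph{$m$-state} is a state in the tube of the charge $i_m$ such that
\begin{equation}\label{eq:state}
t\in I_m,\qquad D=R,\qquad|L|\le C_1,\qquad c_m\tilde H\ge E_*,
\end{equation}
and whose direction $\bar\omega=\xi/|\xi|$ satisfies $|\bar\omega-\omega_m^+|\le\eta$.

\begin{Lemma}\label{lem:step}
Let $\eta$ be small enough, then $\varepsilon$ and $1/R$ small enough, and finally $E_*$ large enough. The solution starting at an $m$-state reaches an \emph{entrance point} in the tube of the charge $i_{m+1}$, where $D=-R$, and this point depends continuously on the state. Let $L_{m+1}+q$ be the orthogonal projection on $(\omega_{m+1}^-)^\perp$ of the value of $L$ at this point. Then:
\begin{itemize}
\item[(a)] if $|\bar\omega-\omega_m^+|=\eta$, then $|q|>\delta_2$ and $q\cdot\Psi_m(\bar\omega)>0$;
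\item[(b)] if $|q|\le\delta_2$, the solution goes on to an \emph{exit point}, depending continuously on the state, which satisfies \eqref{eq:state} with $m+1$ in place of $m$, and $|\omega-\mathcal S_{m+1}(q)|\le\eta$.
\end{itemize}
In case (b), let $t,\tilde H$ refer to the $m$-state and $t',\tilde H'$ to the exit point. Then $c_{m+1}\tilde H'\ge\varsigma^{-1/2}c_m\tilde H$, the ratio $\gamma/\tilde H$ stays between two positive constants on $[t,t']$, and
\begin{equation}\label{eq:asympt}
t'-f_m(t)\to0,\qquad f_m'(t)\,\frac{\tilde H'}{\tilde H}\to1,\qquad\text{uniformly as }\tilde H\to+\infty.
\end{equation}
\end{Lemma}

\begin{proof}
We denote by $o(1)$ a quantity whose upper limit as $E_*\to+\infty$, taken uniformly over the states under consideration, tends to $0$ as $\varepsilon\to0$ and $R\to+\infty$. By \eqref{eq:gronwall}, $\mathcal E$ stays comparable with its initial value on bounded time intervals.

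\emph{Step 1: the flight.} At an $m$-state $|y|=O(R/H)$, by \eqref{eq:comparable}. While the solution remains in the tube, $D$ increases and there is no collision. By Lemma \ref{lem:limit} and \eqref{eq:tail}, the latter applied on arbitrarily short intervals, the solution is $o(1)$-close to $\mathcal R_m(\bar\omega)$ for a short time. Since the force is bounded away from the world lines, the approximation persists, in the $C^1$ sense, as long as this ray does not meet a world line.

Fix a small $\Delta>0$, and take $\eta$ small with respect to $\Delta$. As $P$ is regular, the ray meets no world line for times in $(t_m,t_{m+1}-\Delta]$. By \eqref{eq:J}, at time $t_{m+1}-\Delta$ the solution is in the tube of the charge $i_{m+1}$, with
$$
|y|\le C\Delta,\qquad|\omega-\omega_{m+1}^-|\le C\Delta,\qquad-C\Delta H\le D\le-\Delta H/C.
$$
By \eqref{eq:virial} and \eqref{eq:comparable}, it reaches $\{D=-R\}$ transversally within a time $C\Delta$, without collisions and, for $\Delta$ small, without leaving the tube. This defines the entrance point.

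\emph{Step 2: proof of (a).} Suppose that $a=|\bar\omega-\omega_m^+|$ is bounded away from zero. Only one light ray from the $m$-th vertex meets the next world line, so $\mathcal R_m(\bar\omega)$ misses it, and the $C^1$ approximation holds up to the entrance point. Hence $L/\Gamma$ at that point equals, up to $o(1)$, the value of $y\times\omega$ at the point of the ray where $y\cdot\omega=0$.

Along the ray, $dy/d\sigma=\omega+O(|y|)$ and $d\omega/d\sigma=O(1)$. At time $t_{m+1}$, by \eqref{eq:J},
$$
y=(t_{m+1}-t_m)J(v(\bar\omega)-v_m)+O(a^2),\qquad\omega=\omega_{m+1}^-+O(a).
$$
So $y\cdot\omega$ vanishes at a time $t_{m+1}+O(a)$, and $y\times\omega$ changes by $O(a^2)$ in between. Therefore, at the entrance point,
$$
L/\Gamma=(t_{m+1}-t_m)\Psi_m(\bar\omega)+O(a^2)+o(1).
$$
Since $|\Psi_m(\bar\omega)|\ge a/C$ and $\Gamma\to+\infty$, this proves (a) for $\eta$ small. It also shows that $|q|\le\delta_2$ forces $a=o(1)$.

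\emph{Step 3: proof of (b).} Let $|q|\le\delta_2$. Since $a=o(1)$, Step 1 applies with $\Delta$ arbitrarily small. By \eqref{eq:tail} and $L\perp\omega$, at the entrance point
$$
\omega=\omega_{m+1}^-+o(1),\qquad L=L_{m+1}+q+o(1).
$$
Let $H_0$ be the value of $H$ there, and use the variables $H_0y$, $\xi/H_0$ and $H_0\sigma$. For fixed $R$, as $H_0\to+\infty$ the initial data stay in a compact subset of $\{y\ne0,\ \xi\ne0\}$, and \eqref{eq:local} and \eqref{eq:H} converge to \eqref{eq:coulomb}. The limit solutions have $|L|>\max\{\alpha,0\}$, so they are collision-free. By continuous dependence, the solution reaches $\{D=R\}$ transversally, and there
$$
\omega=\mathcal S_{m+1}(q)+o(1),\qquad L=L_{m+1}+q+o(1).
$$
The bounds on $\gamma/\tilde H$ follow from this convergence where $|D|\le R$, and from \eqref{eq:comparable} and \eqref{eq:gauge} elsewhere.

Finally, fix $\varepsilon$ and $R$. As $\tilde H\to+\infty$, the initial state and the exit point approach the world lines $i_m$ and $i_{m+1}$, and in between the solution stays away from the other ones. So the limit paths in Lemma \ref{lem:limit} consist of a single side, and \eqref{eq:asympt} follows. For $E_*$ large, \eqref{eq:asympt} and \eqref{eq:contract} give $t'\in I_{m+1}$ and $c_{m+1}\tilde H'\ge\varsigma^{-1/2}c_m\tilde H$.
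\end{proof}

We now iterate the lemma. We may assume that $\Psi_m$ is injective on the cap $|\bar\omega-\omega_m^+|\le\eta$, and that $|\mathcal S_m(q)-\omega_m^+|\ge3\eta$ for $|q|=\delta_2$. Degrees of maps into a neighbourhood of $\omega_m^+$ are computed in a chart of $\Sp^2$.

Let $O_0=\{\bar\omega\in\Sp^2:|\bar\omega-\omega_0^+|<\eta\}$. To $\bar\omega\in\overline{O_0}$ we associate the $0$-state in which $\tau$ is the proper time of the vertex, $\xi$ is a fixed large multiple of $\bar\omega$, and $y=R\bar\omega/|\xi|$. We claim that there are open sets $O_0\supset O_1\supset\dots$ with the following properties. The solutions with parameter in $\overline{O_m}$ pass, through $m$ applications of Lemma \ref{lem:step}(b), to an $m$-state. Its direction $\bar\omega_m$ is a continuous function of the parameter, and
$$
|\bar\omega_m-\omega_m^+|=\eta\ \text{ on }\partial O_m,\qquad\deg(\bar\omega_m,O_m,\omega_m^+)\ne0.
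$$

This is clear for $m=0$. If it holds for $m$, then $q$ is defined and continuous on $\overline{O_m}$. By (a), it is linearly homotopic to $\Psi_m\circ\bar\omega_m$ without zeros on $\partial O_m$, so $\deg(q,O_m,0)\ne0$. Again by (a), the set $O'=\{|q|<\delta_2\}$ has its closure in $O_m$, and $|q|=\delta_2$ on $\partial O'$. Since $\mathcal S_{m+1}$ is a homeomorphism,
$$
\deg(\mathcal S_{m+1}\circ q,O',\omega_{m+1}^+)\ne0.
$$
By (b), the exit direction $\bar\omega_{m+1}$ is $\eta$-close to $\mathcal S_{m+1}\circ q$ on $\overline{O'}$. So it has the same degree, and its distance from $\omega_{m+1}^+$ is at least $2\eta$ on $\partial O'$. The claim follows with $O_{m+1}=O'\cap\{|\bar\omega_{m+1}-\omega_{m+1}^+|<\eta\}$.

The compact sets $\overline{O_m}$ are nonempty and nested, so they have a common point. The corresponding solution passes through an $m$-state for every $m\ge0$, at a time $s_m\in I_m$ and with energy $\tilde H_m\to+\infty$. By \eqref{eq:asympt} and \eqref{eq:contract},
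$$
\frac{|s_{m+1}-t_{m+1}|}{c_{m+1}}\le\varsigma\,\frac{|s_m-t_m|}{c_m}+\epsilon_m,\qquad\epsilon_m\to0.
$$
Hence $s_m-t_m\to0$ and $f_m'(t_m)\tilde H_{m+1}/\tilde H_m\to1$. The first relation and Lemma \ref{lem:limit} give $|x(t)-P(t)|\to0$. The second one and the bounds on $\gamma/\tilde H$ give $t^{-1}\log\gamma(t)\to\lambda(P)$. Since $\rho$ is bounded away from zero at the midpoints of the sides, also $\chi(x)=\lambda(P)$. \qed

\section{Applications}\label{sec4}

The number $\Lambda$ depends only on the trajectories of the charges. We first use this to exhibit exponential acceleration for generic motions and for slow motions. We then specialize Theorem \ref{teo:chaos} to relativistic celestial mechanics.

\subsection{Generic motions}

We endow the set of motions $(r_1,\dots,r_N)$ satisfying (R) with the $C^\infty$ topology.

\begin{Theorem}\label{teo:generic}
For an open and dense set of motions, the charges are in general position and $\Lambda>0$. For such a motion, for all $\alpha_i\ne0$ and all external potentials satisfying (E), equation \eqref{eq:lorentz} has solutions whose energy grows exponentially, and $\sup_x\chi(x)=\Lambda$.
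\end{Theorem}

\begin{proof}
By Theorem \ref{teo:fermi}, it is enough to show that each of the two conditions is open and dense.

Consider the chains with two sides visiting the charges $i,j,j'$, parametrized by the time $t\in\TT$ of the middle vertex, and let $v^-,v^+$ be the two velocities. General position means that the pair of lines spanned by $v^\pm-\dot r_j(t)$ never lies on the diagonal of $\RR P^2\times\RR P^2$. This is an open condition.

Suppose that the pair lies on the diagonal at some $t$. If $v^-\ne v^+$, we can move it in every direction transverse to the diagonal by changing $\dot r_j(t)$ while keeping $r_j(t)$ fixed. If $v^-=v^+$, then $i\ne j'$, because a light ray meets a world line at most once, and we obtain the same effect by translating $r_{j'}$. By compactness of $\TT$, a finite-dimensional family of perturbations is transverse to the diagonal. Since the diagonal has codimension two, density follows from the parametric transversality theorem.

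The condition $\Lambda>0$ is open, since a polygon with $\lambda(P)>0$ corresponds to a hyperbolic fixed point of a circle map. To prove density, replace every $r_i$ by $(1+s)r_i$. The map $f=f_{21}\circ f_{12}$ is then strictly increasing in $s$. Its rotation number is continuous in $s$, and strictly increasing wherever it is irrational \cite[Section 11.1]{KH}. So, for some arbitrarily small $s\ge0$, it is a rational number $k/l$, written in lowest terms.

The periodic function $f^l(t)-t-kT$ then has a zero $t_0$ at which its derivative is nonpositive. This gives a polygon with $\lambda(P)\ge0$, whose $l$ vertices on the first world line have distinct times modulo $T$. A perturbation of $r_1$ near $t_0$ which keeps $r_1(t_0)$ fixed preserves the polygon. By \eqref{eq:doppler}, it affects the Doppler factor only through the term
$$
\frac{1-v^-\cdot\dot r_1(t_0)}{1-v^+\cdot\dot r_1(t_0)}.
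$$
The unit vectors $v^\pm$ are distinct, so this term has nonzero gradient with respect to $\dot r_1(t_0)$. Hence an arbitrarily small perturbation gives $\lambda(P)>0$.
\end{proof}

\subsection{Slowly moving charges}

Let $r_1,\dots,r_N$ be smooth $T$-periodic curves such that $d_{ij}=|r_i-r_j|>0$ for $i\ne j$. For $\varepsilon$ small the motion $(\varepsilon r_1,\dots,\varepsilon r_N)$ satisfies (R), and we denote by $\Lambda_\varepsilon$ its exponent. Up to a change of the unit of length, the limit $\varepsilon\to0$ amounts to letting the speed of light tend to infinity.

\begin{Theorem}\label{teo:slow}
It holds that
\begin{equation}\label{eq:slow}
\lim_{\varepsilon\to0^+}\Lambda_\varepsilon=\frac1T\int_0^T\max_{i\ne j}\left(-\frac{\dot d_{ij}(t)}{d_{ij}(t)}\right)dt,
\end{equation}
and the limit is positive unless all the ratios of the mutual distances are constant.

Suppose that some ratio is not constant, that no three charges are ever collinear, and that $(r_i-r_j)\times(\dot r_i-\dot r_j)$ never vanishes for $i\ne j$. Then, for every small $\varepsilon$, equation \eqref{eq:lorentz} has solutions whose energy grows exponentially.
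\end{Theorem}

\begin{proof}
A side from the $i$-th to the $j$-th charge, starting at time $t$, has duration $\Delta=\varepsilon d_{ij}(t)+O(\varepsilon^2)$. By \eqref{eq:doppler},
$$
-\log f_{ij}'(t)=-\varepsilon\dot d_{ij}(t)+O(\varepsilon^2)=\Delta\left(-\frac{\dot d_{ij}(t)}{d_{ij}(t)}+O(\varepsilon)\right).
$$
Let $\Lambda_0$ be the right-hand side of \eqref{eq:slow}. Each function $\dot d_{ij}/d_{ij}$ has zero mean. So $\Lambda_0\ge0$, with equality if and only if all these functions coincide, that is, if all the ratios are constant.

Summing over the sides of a polygon, we get $\Lambda_\varepsilon\le\Lambda_0+O(\varepsilon)$. For the converse, divide the time axis into intervals of length $\sqrt\varepsilon$. On each of them let a chain bounce between two charges which realize the maximum at the left endpoint. At most one extra side is needed to reach such a pair. This gives $\liminf_\ell\ell^{-1}\log\mathcal D(\ell)\ge\Lambda_0-O(\sqrt\varepsilon)$, and \eqref{eq:slow} follows from Lemma \ref{lem:closing}.

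It remains to check general position. For a chain visiting three distinct charges, \eqref{eq:regular} holds for $\varepsilon$ small because they are not collinear. For a chain visiting $i,j,i$, with sides of durations $\Delta^\pm$, we have at the middle vertex
$$
v^\pm-\varepsilon\dot r_j=\pm\frac\varepsilon{\Delta^\pm}(r_i-r_j)+\varepsilon(\dot r_i-\dot r_j)+O(\varepsilon^2).
$$
So the product in \eqref{eq:regular} equals $-2\varepsilon d_{ij}^{-1}(r_i-r_j)\times(\dot r_i-\dot r_j)+O(\varepsilon^2)$, which is not zero. The conclusion follows from Theorem \ref{teo:fermi}.
\end{proof}

For instance, if three charges form a triangle rotating uniformly in its plane, all the maps $f_{ij}$ are translations and $\Lambda=0$. Theorem \ref{teo:slow} applies to every $C^1$-small smooth periodic perturbation of this motion in which the shape of the triangle is not constant.

\subsection{The forced relativistic $N$-centre problem}

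Let $r_1,\dots,r_N$ be distinct points of $\RR^3$, let $\alpha_i>0$, and consider
\begin{equation}\label{eq:centres}
\frac{d}{dt}\left(\frac{\dot x}{\sqrt{1-|\dot x|^2}}\right)=-\sum_{i=1}^N\alpha_i\frac{x-r_i}{|x-r_i|^3}+\nabla_xU(t,x),\qquad x\in\RR^3.
\end{equation}

\begin{Theorem}
Let $N\ge2$ and let $U\in C^\infty(\TT\times\RR^3)$ behave at infinity as in (E). Then the Poincar\'e map of \eqref{eq:centres} has ergodic invariant probability measures of arbitrarily large entropy, and no solution has exponentially growing energy.
\end{Theorem}

\begin{proof}
For charges at rest, \eqref{eq:LW} reduces to $V_i=-\alpha_i/|x-r_i|$ and $A_i=0$. The first assertion is Theorem \ref{teo:chaos} with $V_0=-U$ and $A_0=0$. Since $f_{ij}'\equiv1$, we have $\Lambda=0$, and the second one follows from Theorem \ref{teo:fermi}(i).
\end{proof}

\end{document}
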